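\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Annuli and $3$-decompositions]{Counting annuli for $3$-decomposable
genus two handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 57K12, 57K32; Secondary 57M15.}
\keywords{handlebody-knots, essential annuli, $3$-decomposition, $I$-bundles}

\begin{abstract}
We give a short proof of the Ozawa-Wang classification of atoroidal
$3$-decomposable genus two handlebody-knots by the number of essential annuli
in their exteriors. The annuli whose boundaries cross the decomposing sphere
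correspond to curves on a surface glued from at most three elementary pieces.
All the others are found with one lemma on solid tori. The proof uses neither
JSJ theory nor diagrams, and it corrects the count in two subcases.
\end{abstract}

\maketitle

\section{Introduction}

A sphere meeting a knot in few points often turns a question about the knot
into questions about two tangles. The idea goes back to Schubert \cite{Sch49}
and Conway \cite{Con70}. Ishii-Kishimoto-Ozawa \cite{IKO15} develops it for
\emph{handlebody-knots}, that is, handlebodies $V$ embedded in $S^3$. A sphere
$S$ is \emph{$n$-decomposing} if it meets $V$ in $n$ essential disks and meets
the exterior $E(V)$ in an essential surface.

Hyperbolicity is one such question. By Thurston \cite{Thu82}, $E(V)$ is
hyperbolic with totally geodesic boundary precisely when it has no essential
disk, annulus or torus. In genus two, Koda-Ozawa \cite{KO15} sorts the
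essential annuli by the position of their boundaries, and Wang's
classification of JSJ decompositions, summarized in Koda-Ozawa-Wang
\cite{KOW24}, limits how many there can be.

Ozawa-Wang \cite{OW26} determines this number when $V$ is atoroidal, of genus
two, and $3$-decomposable. The sphere then splits a spine of $V$ into two
tangles, each a \emph{$\tau$-tangle} (a tripod) or a \emph{$\rho$-tangle} (an
arc, and a loop on a stem). Their proof cuts annuli along the pair of pants
$P=S\cap E(V)$ and classifies the pieces, called \emph{good rectangles} and
\emph{good annuli}. For the counts three, four and infinity, it then appeals to
Wang's results, in part after identifying $V$ by diagram moves with $4_1$,
$5_2$ or a twisted form of $5_2$ in the table \cite{IKMS12}.

\subsection*{Main results}
We reprove both main results of \cite{OW26}. The first is the classification of
good rectangles and annuli in essential atoroidal tangles (Theorems
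\ref{thm:tau}, \ref{thm:rho} and \ref{thm:annuli}). The second says that, up to
isotopy, the number of essential annuli in $E(V)$ is
\begin{itemize}
\item $0$, $1$, $3$ or $\infty$ for a $\tau\tau$-decomposition;
\item $0$, $1$, $2$, $4$ or $\infty$ for a $\tau\rho$-decomposition;
\item $0$, $1$, $2$ or $3$ for a $\rho\rho$-decomposition,
\end{itemize}
and reads off the number from the two tangles (Theorems \ref{thm:tautau},
\ref{thm:taurho} and \ref{thm:rhorho}). In two subcases the number stated in
\cite{OW26} is too small by one; see Remark \ref{rem:compare}. The criteria for
hyperbolicity and for infinitely many annuli are unchanged.

Two observations shorten the argument. First, all good rectangles of a tangle
are vertical in one explicit $I$-bundle, whose base is a disk, or a disk
together with an annulus or a M\"obius band. Gluing the bases of the two
tangles gives a surface, and every count becomes a count of curves on it.
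Secondly, annuli with disjoint boundaries that share a boundary slope lie in a
common solid torus (Lemma \ref{lem:solid}). This one fact controls all the
annuli that are not made of rectangles.

The definitions, the list of types, the cut along $P$, and the passage from a
$\tau$-tangle to a $2$-string tangle are taken from \cite{OW26}. None of its
results is used in our proofs. Assembling rectangles into $I$-bundles is an
idea of Johannson \cite{Joh79}, and counting annuli by curves in the base of a
characteristic $I$-bundle appears in \cite[Section 3]{KOW24}. Lemma
\ref{lem:solid} is a variant of the uniqueness of companion annuli in
Valdez-S\'anchez \cite[Lemma 5.1]{Val04}. Lemma \ref{lem:disk} is known; see
Kang \cite[Lemma 4.2]{Kan20}.

\subsection*{Convention}
Everything is piecewise linear and in general position, and surfaces in
$3$-manifolds are proper unless the context says otherwise. We write $N(Y)$ for
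a regular neighborhood, $E(Y)$ for an exterior, and $M|R$ for $M$ cut along
$R$. Innermost circle and outermost arc arguments are used freely, as is the
bigon criterion: multicurves without bigons meet minimally, and two isotopic
multicurves that have no bigons with a third, and no components parallel to it,
are isotopic by an isotopy preserving the third.

\section{Preliminaries}

\subsection{Tangles and decompositions}
Let $B$ be an oriented $3$-ball. A pair $(B,G)$ is a \emph{$\tau$-tangle} if
$G$ is a tripod with its ends on $\partial B$. It is a \emph{$\rho$-tangle} if
$G$ is the disjoint union of a proper arc $t_1$ and a graph $t_\rho$, which
consists of a loop and a \emph{stem} joining the loop to $\partial B$.

Put $X=E(G)$, $P=X\cap\partial B$ and $F=X\cap N(G)$. The surfaces $P$ and $F$
meet in three circles $a,b,c$, which also name the ends of $G$. For a
$\tau$-tangle, $F$ is a pair of pants. For a $\rho$-tangle, $F$ consists of an
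annulus $F_1$ bounded by $a\cup b$ and a once-punctured torus $T_\rho$ bounded
by $c$, and we call $c$ the \emph{special end}.

The tangle is \emph{essential} if $P$ is incompressible and no disk in $X$
meets $P$ in a single essential arc. It is \emph{atoroidal} if $X$ has no
incompressible torus. A \emph{$3$-decomposition} $(B_1,G_1)\cup_S(B_2,G_2)$ of
a genus two handlebody-knot $V$ splits a spine of $V$ into two essential
tangles, so that $E(V)=X_1\cup_P X_2$. If $V$ is atoroidal, so are the tangles.
\emph{From now on, $V$ is atoroidal with a given $3$-decomposition, and all
tangles are essential and atoroidal.}

An essential circle in $F$ or $\partial V$ is \emph{meridional} if it is
parallel there to a component of $\partial P$. Every other essential circle in
$F$ is non-separating in some $T_\rho$. Let $M$ be $X$ or $E(V)$. It is
irreducible, being a submanifold of $S^3$ with connected boundary. We record
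three elementary facts.
\begin{itemize}
\item[(H)] For a $\tau$-tangle, $H_1(X)$ has basis $a,b$, and $a+b+c=0$. For a
$\rho$-tangle, $a$ is part of a basis and $c=0$. Thus meridional circles that
are homologous up to sign are parallel. The same conclusion holds in $E(V)$.
\item[(T)] A torus in $M$ that carries a loop non-trivial in $\pi_1(M)$ bounds
a solid torus in $M$, since it is compressible and does not lie in a ball.
\item[(L)] Let $Z\subset S^3$ be a solid torus. A circle on $\partial Z$ that
is non-trivial in $Z$ and bounds a disk outside $Z$ winds once around $Z$,
since $S^3$ has no lens space summand.
\end{itemize}

\subsection{Essential disks}
The \emph{corners} of a disk $R\subset X$ are the points of
$\partial R\cap\partial P$, and they cut $\partial R$ into \emph{sides}. Let
$n(R)=(n_a,n_b,n_c)$ count the corners on $a,b,c$. A \emph{good rectangle} is a
disk with four corners whose sides are essential arcs in $P$ and $F$.

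An essential arc in a pair of pants is determined by the circles it joins, and
we denote it by $ca$, $cc$, and so on. A system of disjoint essential arcs is
determined by its numbers of ends on the three circles.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item $F$ is incompressible, and an essential disk in $X$ has at least four
corners. The good rectangles are exactly the essential disks with four corners.
\item An essential disk cuts $X$ into one or two solid tori.
\item $\partial V$ is incompressible in $E(V)$, and no essential arc of $P$ is
homotopic, fixing its ends, into $\partial V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) No meridional circle bounds a disk, as $P$ is incompressible. If a
non-separating circle in $T_\rho$ bounded one, a band sum of two copies would be
bounded by $c$. So $F$ is incompressible, and disks without corners are
inessential. An inessential side can be isotoped away together with two corners,
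and a disk with two corners has such a side. Hence essential disks have at
least four corners, and those with exactly four are good. Conversely, the
boundary of a good rectangle has no bigon with $\partial P$, so it is
essential.

(ii) Each piece is irreducible, $\pi_1$-injective in $X$, and bounded by a
torus. This torus compresses in the piece because $X$ is atoroidal.

(iii) A compressing disk of $\partial V$ could be made disjoint from $P$,
against (i). The double of $P$ is therefore incompressible in the double of
$E(V)$, and the double of an essential arc is an essential loop on it.
\end{proof}

A \emph{good annulus} is an incompressible annulus in $X$ with boundary in $F$
that is not parallel into $F$. By (i), the last condition amounts to having no
$\partial$-compressing disk disjoint from $P$, which is the form used in
\cite{OW26}.

\subsection{Rational $\tau$-tangles}\label{sub:rational}
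Choose an end $c$ of a $\tau$-tangle, and remove from $B$ a neighborhood of the
closed edge ending there. What remains is a $2$-string tangle
$(B',t_a\cup t_b)$ with exterior $X$, and $c\subset\partial B'$ separates the
two ends of each string.

We recall the calculus of slopes \cite{Con70,KL04}. Arcs in $\partial B'$
joining two of the four ends have slopes in $\mathbb Q\cup\{1/0\}$, and each
slope is carried by exactly two arcs, which are disjoint. Giving $c$ the slope
$1/0$ fixes all slopes up to adding a common integer. An arc of slope $p/q$
meets $c$ minimally in $|q|$ points. Disjoint arcs have equal slopes. Arcs of
slopes $p/q,p'/q'$ that meet only in one common end satisfy $|pq'-p'q|=1$.

The $\tau$-tangle is \emph{rational}, with \emph{special end} $c$, if
$(B',t_a\cup t_b)\cong(D^2,\text{two points})\times I$. Each string then has a
\emph{bridge disk}, a parallelism to an arc of $\partial B'$ that misses the
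other string. The two arcs are unique and have the same slope $p/q$, with $q$
odd. Taken modulo $\mathbb Z$, this is the \emph{slope} of the tangle. It
determines the tangle and changes sign under mirror image. The tangle has a
rotation that preserves $c$ and exchanges $a$ and $b$.

A bridge disk gives an essential disk with $|q|+1$ corners, so $|q|\geq3$ by
Lemma \ref{lem:basic}. The special end is unique: a $2$-handle along $a$ or $b$
turns $X$ into a solid torus, while one along $c$ gives the exterior of a
$2$-bridge knot of determinant $|q|$.

\subsection{Torus $\rho$-tangles}
For a $\rho$-tangle, $W:=E(t_\rho)$ is a knot exterior, and
$\Delta:=W\cap\partial B$ is a disk bounded by $c$ that contains both ends of
$t_1$. Suppose that $W$ is a solid torus and $t_1$ is parallel in $W$ to an arc
$\beta\subset\partial W$ crossing $c$ twice. Close up $\beta$ by an arc
$\alpha\subset\Delta$. The tangle is a \emph{$(p,q)$-torus $\rho$-tangle} if
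$\alpha\cup\beta$ is a $(p,q)$-curve, where $p$ is its winding number in $W$.

\section{Rectangles in tangle exteriors}\label{sec:models}

Each rectangle constructed below is an essential disk, hence good by Lemma
\ref{lem:basic}.

\subsection{Rectangles in $\tau$-tangle exteriors}
In the rational $\tau$-tangle of slope $1/k$, the strings $t_a,t_b$ are the
edges of a band with $k$ half twists, whose two ends have slope $0$. The band
gives a rectangle $R_1$ of \emph{type I}, with $n(R_1)=(1,1,2)$. If $|k|=3$,
the bridge disks give rectangles $R_a,R_b$ of \emph{type II}, with
$n(R_a)=(1,0,3)$ and $n(R_b)=(0,1,3)$. The three rectangles can be taken
disjoint, each having the form $(\text{arc})\times I$ in $D^2\times I$.

\subsection{Rectangles in $\rho$-tangle exteriors}
In a $(p,q)$-torus $\rho$-tangle, the parallelism between $t_1$ and $\beta$
gives a rectangle $R_1$ of \emph{type I}, with $n(R_1)=(1,1,2)$. The frontier
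$R^*$ of $N(R_1\cup F_1)$ is a separating rectangle, of \emph{type I*}, with
$n(R^*)=(0,0,4)$.

Choose a meridian disk $D$ of $W$ that misses the parallelism and crosses
$\Delta$ in $|p|$ parallel arcs, each meeting $\alpha$ once. It is a
non-separating disk in $X$ with $2|p|$ corners, so $|p|\geq2$. All its sides
are essential, since those in $T_\rho$ span the annulus $T_\rho|\beta$. If
$|p|=2$, then $D$ is a rectangle, of \emph{type II}.

\begin{lemma}\label{lem:disk}
In the exterior of a torus $\rho$-tangle, every non-separating disk $D'$
disjoint from $F_1$ is isotopic to $D$.
\end{lemma}

\begin{proof}
The boundary of the solid torus $Y=X|D$ contains two copies $D^\pm$ of $D$. It
also contains the longitude $a$, which meets $R_1$ once. So a disk in $Y$
missing $F_1$ has trivial boundary in $\partial Y$.

Minimize $|D\cap D'|$, and suppose it is positive. An outermost disk of $D'$
gives an arc of $\partial D'$ with both ends on $D^+$, say, that cuts off a
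disk from $\partial Y-D^+$. By minimality this disk contains $D^-$, and every
arc of $\partial D'$ leaving $D^-$ ends on $D^+$. Then $D^+$ carries more
endpoints than $D^-$, which is absurd.

Hence $D'\subset Y$, and $\partial D'$ bounds a disk in $\partial Y$. This disk
contains exactly one of $D^\pm$, because $D'$ is non-separating.
\end{proof}

\section{Classification of good rectangles}

\begin{theorem}\label{thm:tau}
Let $R$ be a good rectangle in the exterior of a $\tau$-tangle. Then the tangle
is rational of slope $1/k$, with $k$ odd and $|k|\geq3$. Either $R$ is isotopic
to $R_1$, or $|k|=3$ and $R$ is isotopic to $R_a$ or $R_b$.
\end{theorem}

\begin{proof}
Suppose $n_a,n_b,n_c$ are all even. Then $R$ separates, by (H). One of the
three numbers is zero, say $n_a$, so the two sides of $R$ in $P$ are parallel,
and so are the two in $F$. The part of $\partial X|\partial R$ not containing
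$a$ consists of the two strips between parallel sides, glued end to end. Its
Euler characteristic is $0$, which is impossible for an orientable surface with
one boundary circle.

After renaming the ends, $n(R)$ is therefore $(1,1,2)$ or $(1,0,3)$. In $B'$,
the disk $R$ extends to a band between $t_a$ and $t_b$ in the first case, and
to a bridge disk of $t_a$ in the second. The solid torus $X|R$ is the exterior
of the band, or of $t_b$ in the ball complementary to the bridge disk. So the
core of the band, or $t_b$, is unknotted, and the tangle is rational with
special end $c$. Let $p/q$ be its slope; recall that $|q|\geq3$.

In the first case, each end of the band crosses $c$ once, so both have an
integral slope $s$. The band is $(\text{arc})\times I$ in $D^2\times I$, so a
bridge disk of $t_a$ can be chosen to meet it only in $t_a$. Thus $|p-sq|=1$.
This shows that the slope is $\pm1/q$ modulo $\mathbb Z$, and it determines
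$s$. In the second case, an arc of slope $p/q$ crosses $c$ three times, so the
slope is $\pm1/3$ modulo $\mathbb Z$.

In both cases the slope determines $\partial R$ away from $a\cup b$. Hence
$\partial R$ differs from $\partial R_1$, or from $\partial R_a$, by Dehn
twists along those of $a,b$ that it meets. Each twist adds $\pm a$ or $\pm b$
to the class in $H_1(X)$. Both circles bound disks, so by (H) there is no
twisting. Disks with the same boundary are isotopic.
\end{proof}

\begin{theorem}\label{thm:rho}
Let $R$ be a good rectangle in the exterior of a $\rho$-tangle. Then the tangle
is a $(p,q)$-torus $\rho$-tangle, and $\beta$ is unique up to isotopy. Either
$R$ is isotopic to $R_1$ or $R^*$, or $|p|=2$ and $R$ is isotopic to $D$.
\end{theorem}

\begin{proof}
Sides in $F_1$ join $a$ to $b$, so $n_a=n_b$. If $n_c=0$, then $\partial R$ is
essential in the once-punctured torus $P\cup F_1$, and $c$ bounds a disk, a
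contradiction. Two cases remain.

\textbf{Case 1: $n(R)=(1,1,2)$.} The disk $R$ extends to a parallelism in $W$
between $t_1$ and an arc $\beta$ crossing $c$ twice, and $W\cong X|R$ is a
solid torus. So we have a torus $\rho$-tangle, and $R$ is a rectangle of
type I.

Let $R',\beta'$ be another such pair. By Lemma \ref{lem:disk} and the bigon
criterion, we may assume that the two give the same disk $D$. Then $\beta$ and
$\beta'$ miss $\partial D$, and they miss the $|p|-1\geq1$ strips of $\Delta$
between consecutive arcs of $\partial D$. These strips cut the annulus
$\partial W|\partial D$ into disks, so $\beta$ and $\beta'$ are isotopic. Thus
$\partial R$ and $\partial R'$ differ by twists along $a$, which (H) rules out
as before.

\textbf{Case 2: $n(R)=(0,0,4)$.} Now $R$ is a disk in $W$ missing $t_1$. It
cuts $\Delta$ into a strip and two half-disks, each half-disk containing an end
of $t_1$.

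If the two sides of $R$ in $T_\rho$ are not parallel, they cut $T_\rho$ into a
single disk. Then $R$ is non-separating and $W|R$ is a ball. If they are
parallel, the strip between them ends on two opposite arcs of $c-\partial R$.
These are not the ends of the strip in $\Delta$, since $\partial R$ is
connected. So this strip joins the two half-disks, and with them forms a disk
bounded by $\partial R$.

Either way, $t_1$ lies in a ball component of $W|R$, and its ends are joined by
an arc $\beta\subset\partial W-\partial R$ crossing $c$ twice. By Lemma
\ref{lem:basic}(ii), $t_1$ is unknotted in that ball, hence parallel to
$\beta$. So Case 1 applies. If $R$ is non-separating, it is isotopic to $D$ by
Lemma \ref{lem:disk}, and $2|p|=4$. Otherwise $\partial R$ bounds a
neighborhood of $\beta$ in $\partial W$, and $R$ is isotopic to $R^*$.
\end{proof}

Following $\partial R_1$ once around, one visits the corners in the order
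$c,a,c,b$ for a $\tau$-tangle, and in the order $c,a,b,c$ for a $\rho$-tangle,
starting with a side in $P$. So sliding one side in $P$ across $R_1$ to the
other acts on oriented arcs as follows:
\begin{equation}\label{eq:direction}
(c\to a)\longmapsto(b\to c)\ \text{ for }\tau,\qquad
(c\to a)\longmapsto(c\to b)\ \text{ for }\rho.
\end{equation}

We now collect all the rectangles of a tangle in one $I$-bundle. Fix disjoint
strips $g_a,g_b,g_c\subset P$ around the arcs $ca,cb,cc$, each fibered by
parallel copies of its arc. We call them \emph{gates}, and use the same word
for the intervals under them in the base of a bundle. An arc in the base is
\emph{admissible} if its ends lie in gates and it is not parallel into a gate.

\begin{corollary}\label{cor:bundle}
If $X$ contains a good rectangle, then there is an $I$-bundle $J\subset X$ that
meets $F$ in its horizontal boundary and $P$ in gates, such that the good
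rectangles are, up to isotopy, exactly the disks over admissible arcs. Its base
$\Sigma$ is as follows.
\begin{center}
\begin{tabular}{l|l}
tangle & base $\Sigma$ and its gates\\ \hline
$\tau$, slope $1/k$, $|k|>3$ & disk $(g_a,g_b)$\\
$\tau$, slope $\pm1/3$ & disk $(g_a,g_b,g_c)$\\
$(p,q)$-torus $\rho$, $|p|>2$ & disk $(g_a,g_b)$ $\sqcup$ annulus $(g_c)$\\
$(p,q)$-torus $\rho$, $|p|=2$ & disk $(g_a,g_b)$ $\sqcup$ M\"obius band $(g_c)$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
In the first row take $J=N(R_1)$. In the second take
$J=N(R_1\cup\sigma\cup R_a)$, where $\sigma\subset P$ is the strip between the
sides $ca$ of $R_1$ and $R_a$. Over the third admissible arc lies a disk with
$n=(0,1,3)$. It meets $b$ once, so it is essential and hence is $R_b$.

For the last two rows, let $Q$ be $R^*$ and $D$, respectively, and let
$\sigma\subset P$ be the strip between the two sides of $Q$. Take
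$J=N(R_1)\sqcup N(Q\cup\sigma)$. The strip meets $R^*$ twice from the same
side, and $D$ from opposite sides, so the second base is an annulus or a
M\"obius band. The annulus has one admissible arc. The M\"obius band has two,
which are disjoint. The disk over the second one cuts off a solid torus, so it
is essential and separating, and hence is $R^*$.

By Theorems \ref{thm:tau} and \ref{thm:rho}, there are no other good
rectangles.
\end{proof}

\section{Classification of good annuli}

Three kinds of $\rho$-tangles have a good annulus.

\subsection*{Satellite $\rho$-tangles}
Let $\gamma$ be an essential circle in $\partial W$, winding at least twice if
$W$ is a solid torus. Suppose a regular neighborhood $N$ of $\gamma$ in $W$
contains $P\cup t_1$, and $t_1$ meets each meridian disk of $N$ that misses
$P$. Then the tangle is \emph{satellite}, and the frontier of $N$ is an annulus
of \emph{type I}. It is good: it is incompressible in $W$, and the piece
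$\overline{W-N}\cong W$ is not a parallelism, by the condition on $\gamma$.

\subsection*{Cable $\rho$-tangles}
The tangle is \emph{cable} if $W$ is the exterior of a cable knot, torus knots
included, with a cabling annulus missing $P\cup t_1$. This annulus, of
\emph{type II}, is essential in $W$ and therefore good.

\subsection*{Hopf summands}
The tangle \emph{has a Hopf summand} if its loop bounds a disk whose interior
meets $G$ in exactly one point. A neighborhood of the disk is then a Hopf
$\rho$-tangle. The disk meets $X$ in an annulus of \emph{Hopf type}, which is
good since exactly one of its boundary circles is meridional. We allow the
point to lie on $t_1$ or on the stem; see Remark \ref{rem:examples}.

\subsection{A lemma on solid tori}
Let $(M,F)$ be either $(X,F)$ or $(E(V),\partial V)$. In the second case a good
annulus means an essential one. A \emph{class} is a parallelism class of
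circles in $F$.

\begin{lemma}\label{lem:solid}
Let $A$ be an incompressible annulus in $(M,F)$. Let $A'$ be a possibly empty
union of disjoint incompressible annuli in $(M,F)$, each having a boundary
circle parallel to one of $A$. Assume $\partial A\cap\partial A'=\emptyset$.
After an isotopy of $A$, the union $A\cup A'$ lies in a solid torus
$Z\subset M$ that meets $\partial M$ in one annulus for each class occurring in
$\partial A\cup\partial A'$. Moreover:
\begin{enumerate}
\item if only one class occurs, every good annulus in $Z$ is isotopic to the
frontier of $Z$;
\item if a meridional class occurs, it is the only meridional one, and every
good annulus in $Z$ joins two different classes and is determined by them up to
isotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the trivial circles of $A\cap A'$. Choose disjoint annuli in $F$, one
containing all the circles of each class, and let $K$ be their union with
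$A\cup A'$. Then $K$ is a connected circle bundle over a graph. So
$\partial N(K)$ consists of tori, each carrying a loop non-trivial in
$\pi_1(M)$. One of these tori separates $K$ from the connected set $S^3-M$. By
(T) it bounds a solid torus $Z\subset M$, and $Z$ contains $K$.

An incompressible annulus in a solid torus is boundary-parallel, which gives
(i). In (ii), the meridional circle bounds a disk outside $M$, so the annuli
$Z\cap\partial M$ wind once around $Z$ by (L). Thus $Z=D^2\times S^1$, and
incompressible annuli with boundary in $F$ are isotopic to
$(\text{chord})\times S^1$. Such an annulus is determined by the classes it
joins, and it is parallel into $F$ if they agree. Finally, all the classes are
homologous up to sign in $Z$, so by (H) only one is meridional.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:annuli}
A $\tau$-tangle has no good annulus. A $\rho$-tangle has at most one, up to
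isotopy in $(X,F)$, and it is of type I, type II or Hopf type. In particular, a
$\rho$-tangle has a good annulus if and only if it is satellite, is cable, or
has a Hopf summand, and these alternatives exclude one another.
\end{theorem}

\begin{proof}
Let $A$ be good, and apply Lemma \ref{lem:solid} with $A'=\emptyset$. By (ii),
$\partial A$ has a non-meridional circle $\gamma$. So we have a $\rho$-tangle,
and $\gamma$ is non-separating in $T_\rho$.

If the other boundary circle is meridional, cap it with a meridian disk of
$t_1$ or of the stem. The result is a disk bounded by $\gamma$ outside a
neighborhood of the loop. So $\gamma$ is a longitude of the loop, and $A$ is of
Hopf type.

Otherwise both circles are parallel to $\gamma$, and by (i) $A$ is the frontier
of a solid torus $Z$. It winds at least twice around $Z$, as it is good. By
(L), $A$ is incompressible in $W$. Suppose $A$ is boundary-parallel in $W$. The
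parallelism must be $N=\overline{W-Z}$, which contains $P\cup t_1$. A meridian
disk of $N$ missing $P\cup t_1$ would give a $\partial$-compression of $A$ in
$(X,F)$, so $A$ is of type I. Suppose instead that $A$ is essential in $W$. An
essential annulus in a knot exterior is either a cabling annulus or is bounded
by meridians of the knot \cite[Chapter 15]{BZ03}. Here $\gamma$ is a proper
multiple in $H_1(W)$, so $A$ is of type II.

For uniqueness, let $A'$ be another good annulus, with
$|\partial A\cap\partial A'|$ minimal. Since neither annulus is
$\partial$-compressible in $(X,F)$, every arc of $A\cap A'$ spans both. Suppose
there is such an arc. Meridional circles carry no crossing, so all four
boundary circles are non-separating in $T_\rho$. Both annuli then separate $X$,
so the two boundary circles of each are oppositely oriented in $T_\rho$. Two
oriented circles in minimal position on a once-punctured torus cross with
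constant sign. Hence the crossings at the two ends of the arc have the same
sign. This contradicts the parity rule \cite{CGLS87}: the ends of an arc of
intersection of two oriented surfaces have opposite signs.

So $\partial A\cap\partial A'=\emptyset$, and the non-meridional circles form
one class. Lemma \ref{lem:solid}, with one class or two, shows that $A$ and
$A'$ are isotopic.
\end{proof}

A torus $\rho$-tangle is satellite. Indeed, a regular neighborhood of the union
of $\Delta$ and the parallelism is a regular neighborhood of $\alpha\cup\beta$.
Its frontier is good because $|p|\geq2$, and it is boundary-parallel in $W$.

\section{Annuli in the handlebody-knot exterior}

The decomposition of $V$ is \emph{special} if each tangle is a rational
$\tau$-tangle or a $\rho$-tangle and the two special ends agree. An essential
annulus in $E(V)$ is \emph{crossing} if its boundary cannot be isotoped off
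$\partial P$.

Put an essential annulus $A$ in minimal position, first with $\partial P$ and
then with $P$. Since $A$ and $P$ are essential and $\partial V$ is
incompressible, every component of $A\cap P$ is essential in both. If $A$ is
crossing, $P$ therefore cuts it into good rectangles. If not, $A\cap P$ is a
possibly empty union of core circles of $A$.

\begin{lemma}\label{lem:noncrossing}
Up to isotopy, $E(V)$ has one non-crossing essential annulus for each tangle
that has a good annulus, one more if both tangles have Hopf summands, and no
others.
\end{lemma}

\begin{proof}
A good annulus in $X_i$ is essential in $E(V)$. Otherwise it would be
boundary-parallel through a solid torus. That solid torus cannot contain the
incompressible surface $P$, so it would lie in $X_i$.

Suppose both tangles have annuli $H_1,H_2$ of Hopf type. In a
$\rho\rho$-decomposition, the circles $a,b,c$ are parallel in $\partial V$. So
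we may join the meridional circles of $H_1,H_2$ by an annulus in $\partial V$
and push the result off $\partial V$. We obtain an annulus $H$ with one
non-separating boundary circle in each once-punctured torus. These circles are
not parallel, so $H$ is essential. The annuli listed so far have non-isotopic
boundaries, and each is unique by Theorem \ref{thm:annuli}.

Now let $A$ be essential and non-crossing. If $A$ misses $P$, it is a good
annulus in some $X_i$. Otherwise, consider a non-meridional circle $\gamma$ of
$\partial A$; there is one by Lemma \ref{lem:solid}(ii). The piece of $A|P$
containing $\gamma$ lies in some $X_i$ and ends on an essential circle of $P$.
Sliding that circle across $\partial P$ gives an annulus $H_i$ of Hopf type.
Apply Lemma \ref{lem:solid} to $A$ and the annuli so obtained, at most one from
each side. By (ii), $A$ joins two different classes and is determined by them.
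If one of them is meridional, $A$ is isotopic to $H_i$. If not, they lie in
different once-punctured tori, and $A$ is isotopic to $H$.
\end{proof}

Suppose the decomposition is special and both tangles have good rectangles.
Glue the bundles $J_1,J_2$ of Corollary \ref{cor:bundle} along their common
gates. The result is an $I$-bundle in $E(V)$ over a surface
$\Sigma=\Sigma_1\cup\Sigma_2$. Its total space is orientable, so the surface
over a simple closed curve is an annulus exactly when the curve is two-sided.

\begin{lemma}\label{lem:crossing}
Crossing annuli can exist only if the decomposition is special and both tangles
have good rectangles. In that case they are, up to isotopy, the annuli over the
two-sided simple closed curves in $\Sigma$ that cannot be isotoped off the
gates. This correspondence is finite-to-one on isotopy classes. It is
one-to-one unless a M\"obius band from Corollary \ref{cor:bundle} is attached
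along $g_c$.
\end{lemma}

\begin{proof}
Let $A$ be crossing. Both tangles contain good rectangles, so they have special
ends $c_1,c_2$. By Theorems \ref{thm:tau} and \ref{thm:rho}, every arc of
$A\cap P$ has an end on $c_1$ and an end on $c_2$. If $c_1\neq c_2$, all these
arcs are $c_1c_2$, but no good rectangle has two such sides. So the
decomposition is special.

The admissible arcs of $\Sigma_i$ can be realized disjointly. By Corollary
\ref{cor:bundle} and the bigon criterion, $A\cap X_i$ can thus be made vertical
in $J_i$ by an isotopy of $X_i$ preserving $P$. Do this for $X_1$, and extend
the isotopy to $E(V)$. We may arrange that the isotopy of $X_2$ then begins and
ends with the same arcs in $P$. In the universal cover of $P$, an essential arc
is determined up to isotopy by the two boundary lines it joins, so each lifted
arc returns to itself. The corners thus make no net turn around $\partial P$,
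and this isotopy can be replaced by one fixing $P$. Hence $A$ is isotopic to
the annulus over a curve made of admissible arcs.

Conversely, a two-sided curve that cannot be isotoped off the gates can be made
a union of admissible arcs. The annulus $A$ over any such union consists of
good rectangles. So $\partial A$ has no bigon with $\partial P$; it is
essential and cannot be isotoped off $\partial P$. By Lemma
\ref{lem:basic}(iii), $A$ is incompressible. It is also
$\partial$-incompressible, since it has a spanning arc that is essential in
$P$.

If the curve passes $w_a,w_b,w_c$ times through the gates, then $\partial A$
meets $a,b,c$ in $w_a$, $w_b$ and $w_a+w_b+2w_c$ points. These intersections
are minimal, so the isotopy class of $A$ determines $w_a,w_b,w_c$. In turn,
these numbers determine the admissible arcs in each disk or annulus of
Corollary \ref{cor:bundle}, and leave finitely many choices in the M\"obius
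band.
\end{proof}

It remains to identify $\Sigma$. The numbers of isotopy classes of two-sided
simple closed curves that do not bound disks are classical; see Scharlemann
\cite{Sch82} for the last two columns.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & M\"obius & pair of & once-punctured & once-punctured\\
annulus & band & pants & M\"obius band & Klein bottle\\ \hline
$1$ & $1$ & $3$ & $4$ & $\infty$
\end{tabular}
\end{center}
The four curves in the fourth column are the two boundary circles and the
boundaries of two M\"obius bands. All counts below are up to isotopy. By Lemma
\ref{lem:basic}(iii) and Thurston's theorem, $V$ is hyperbolic exactly when the
count is zero.

\begin{theorem}\label{thm:tautau}
Let $V$ be atoroidal with a $\tau\tau$-decomposition. If the decomposition is
special and the slopes are $1/m$ and $1/n$, then the number of essential annuli
in $E(V)$ is
\begin{enumerate}
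\item infinite if $m=n=\pm3$;
\item three if $m=-n=\pm3$;
\item one if $|m|\neq3$ or $|n|\neq3$.
\end{enumerate}
In every other case, $V$ is hyperbolic.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:annuli} and Lemma \ref{lem:noncrossing}, all essential
annuli are crossing. The last assertion then follows from Lemma
\ref{lem:crossing} and Theorem \ref{thm:tau}. In the listed cases, $\Sigma$ is
a union of two disks, so no essential curve misses the gates.

\textbf{Case (iii).} The disks are glued along $g_a$ and $g_b$. By
\eqref{eq:direction}, going once around preserves the direction of the fiber,
so $\Sigma$ is an annulus.

\textbf{Case (ii).} There is an orientation-reversing homeomorphism from one
tangle to the other. Using the rotation of Section \ref{sub:rational}, we may
assume that it preserves each of $a,b,c$, and then that it is the identity on
$P$. Take $J_2$ to be the image of $J_1$. Then $\Sigma$ is the double of a disk
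along three gates, a pair of pants.

\textbf{Case (i).} Now the homeomorphism preserves orientation, so on $P$ it
may be taken to be the reflection fixing the arcs $ab,bc,ca$. This reflection
reverses the base intervals of $g_a$ and $g_b$. On $g_c$ it reverses the fibers
and preserves the base interval. So $\Sigma$ arises from the pair of pants of
Case (ii), viewed as two disks joined by three bands, by half-twisting two of
the bands. It is non-orientable, with one boundary circle and Euler
characteristic $-1$. Hence it is a once-punctured Klein bottle.
\end{proof}

\begin{theorem}\label{thm:taurho}
Let $V$ be atoroidal with a $\tau\rho$-decomposition. If the $\rho$-tangle is
neither satellite nor cable and has no Hopf summand, then $V$ is hyperbolic.
If the decomposition is special, with a $\tau$-tangle of slope $1/n$ and a
$(p,q)$-torus $\rho$-tangle, then the number of essential annuli in $E(V)$ is
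\begin{enumerate}
\item infinite if $|n|=3$ and $|p|=2$;
\item four if $|n|=3$ and $|p|\neq2$;
\item two if $|n|\neq3$.
\end{enumerate}
In every other case, $E(V)$ has exactly one essential annulus.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:noncrossing} and Theorem \ref{thm:annuli}, there is one
non-crossing annulus if the $\rho$-tangle is satellite, is cable or has a Hopf
summand, and none otherwise. Torus $\rho$-tangles are satellite, and crossing
annuli occur only in (i)--(iii). So it suffices to count crossing annuli in
those cases. By \eqref{eq:direction}, the two disks glued along $g_a$ and $g_b$
now form a M\"obius band.

\textbf{Case (iii).} The gate $g_c$ is not common to the two sides. The
M\"obius band gives one crossing annulus.

\textbf{Case (ii).} An annulus is attached along $g_c$, so $\Sigma$ is a
once-punctured M\"obius band. Of its four curves, only the core of the attached
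annulus can be isotoped off the gates. This leaves three crossing annuli.

\textbf{Case (i).} A second M\"obius band is attached along $g_c$, so $\Sigma$
is a once-punctured Klein bottle. Only the boundary of the attached band can be
isotoped off the gates, so there are infinitely many crossing annuli.
\end{proof}

\begin{theorem}\label{thm:rhorho}
Let $V$ be atoroidal with a $\rho\rho$-decomposition. If both tangles have Hopf
summands, then $E(V)$ has exactly three essential annuli. Otherwise it has one
for each tangle that is satellite, is cable or has a Hopf summand, and no
others. In particular, $V$ is hyperbolic if and only if neither tangle is of
these kinds.
\end{theorem}

\begin{proof}
The two stems do not meet, because $V$ is connected. So the decomposition is
not special, and there is no crossing annulus. Apply Lemma
\ref{lem:noncrossing} and Theorem \ref{thm:annuli}.
\end{proof}

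\begin{remark}\label{rem:compare}
These three theorems agree with \cite[Theorems 6.1--6.3]{OW26} except in two
subcases.

First, \cite[Theorem 6.2(iii)]{OW26} assumes $p\neq\pm2$. The special
decompositions with $|n|\neq3$ and $|p|=2$ then fall under its final case and
are assigned one annulus. They have two, since the M\"obius band formed by the
two rectangles of type I exists for every $p$.

Secondly, \cite[Theorem 6.3(i)]{OW26} gives two annuli when both tangles have
Hopf summands. The third is the annulus $H$ of Lemma \ref{lem:noncrossing}. It
meets $P$ in a circle that cannot be removed, a possibility omitted in
\cite[Lemma 2.3]{OW26}.
\end{remark}

\begin{remark}\label{rem:examples}
Both subcases occur. To see this, and only here, we quote \cite[Lemmas 2.6 and
2.7]{OW26}: rational tangles whose slopes have denominator at least $3$ are
essential and atoroidal, and two essential atoroidal tangles glue to an
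atoroidal handlebody-knot. The $\tau$-tangle of slope $1/5$ and the
$(2,1)$-torus $\rho$-tangle, which is rational of slope $\pm1/4$, then realize
the first subcase.

For the second, take an essential atoroidal tangle with exterior $X'$, and
replace a neighborhood of its trivalent vertex by a Hopf $\rho$-tangle. If the
original is a $\rho$-tangle, let the old stem run through the new loop. Cutting
the new exterior along its annulus of Hopf type gives back $X'$, with the two
copies of that annulus meridional and non-parallel. An essential disk with at
most two corners can be pushed off this annulus by Lemma \ref{lem:basic}(i),
and so can an incompressible torus by Lemma \ref{lem:solid}(ii). Hence the new
$\rho$-tangle is essential and atoroidal, and two such tangles realize the
second subcase.

When the original is a $\rho$-tangle, the new disk is pierced by the stem
rather than by $t_1$. The annuli of Hopf type in \cite[Theorem 5.2]{OW26} must
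therefore be understood to include this case.
\end{remark}

\end{document}
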